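\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\po}{\mathbb{P}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Qbf}{\mathbf{Q}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\nuest}{\nu_{\mathrm{est}}}
\newcommand{\rmd}{\mathrm{d}}
\newtheorem{theo}{Theorem}

\title{Deconvolution with unknown noise distribution:\\ a short proof of identifiability for multivariate signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note revisits the deconvolution of a multivariate signal when all that is known about the noise is that it consists of two independent blocks. Gassiat, Le Corff and Leh\'ericy proved that this model is identifiable up to translation if the Laplace transform of the signal has order less than $2$ and the blocks of the signal satisfy a dependence condition. We give a half-page proof of their theorem. It rests on an identity linking the four corners of a rectangle and on Jensen's inequality for entire functions, and it needs neither Hadamard's factorization nor a comparison of zeros. The same proof covers signals whose log-Laplace transform is $o(\|\lambda\|^2)$, a condition which cannot be relaxed to $O(\|\lambda\|^2)$. As a complement, we show that over the classes considered by these authors the density of a centered signal can be estimated consistently, but that the convergence may be arbitrarily slow.
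\end{abstract}

\section{Introduction}

In the \emph{deconvolution problem}, one wishes to learn the law of a signal $\mathbf{X}$ from copies of
\[
\mathbf{Y}=\mathbf{X}+\bm{\varepsilon}\,,
\]
where the noise $\bm{\varepsilon}$ is independent of $\mathbf{X}$. The classical theory takes the law of the noise as given, see \cite{CH88,Fan91} for minimax rates and \cite{Mei09} for a general account. Later works ask only for a sample of pure noise \cite{Joh09}, or for the characteristic function of the noise near the origin \cite{Mei07}.

For multivariate data, independence within the noise can replace this knowledge. Write
\begin{equation}
\label{eq:model}
\mathbf{Y}=\begin{pmatrix}X^{(1)}\\X^{(2)}\end{pmatrix}+\begin{pmatrix}\varepsilon^{(1)}\\\varepsilon^{(2)}\end{pmatrix}\in\R^{d_1}\times\R^{d_2}\,,\qquad d_1,d_2\geq 1\,,\quad d=d_1+d_2\,,
\end{equation}
with $\varepsilon^{(1)}$ and $\varepsilon^{(2)}$ independent. Kotlarski \cite{Kot67} exploited this structure for repeated measurements with nonvanishing characteristic functions. Hidden Markov signals were treated in \cite{GR16} for a finite state space and in \cite{GLL20a} for a general one. The main theorem of Gassiat, Le Corff and Leh\'ericy \cite[Theorem~1]{GLL20b} states that model \eqref{eq:model} is identifiable up to translation, whatever the laws of the two noise blocks, under a tail condition and a dependence condition on the signal.

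The proof in \cite{GLL20b}, which adapts that of \cite{GLL20a}, works one coordinate at a time. It matches the zeros of one-dimensional slices of the marginal characteristic functions and applies Hadamard's factorization theorem to each slice. The resulting exponents are then assembled into a polynomial, whose mixed monomials are excluded by a separate growth argument. This proof is followed in \cite{Hal21} for heavier tails, and the theorem is applied in \cite{CGL23} to support estimation. An argument specific to repeated measurements is given in \cite{CGL24}. We know of no earlier proof of the general theorem by a shorter route.

Our purpose is to give a simpler proof of the full theorem. Let $U$ be the quotient of the characteristic functions of two signals that explain the same observations. Near the origin, $U$ is also a quotient of characteristic functions of noises, so that
\begin{equation}
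\label{eq:corner}
U(x,y)=\frac{U(x,b)\,U(a,y)}{U(a,b)}\,.
\end{equation}
Thus the value of $U$ at a corner of a rectangle is determined by its values at the other three. The dependence condition says precisely that these three corners can always be placed away from the zeros of the characteristic functions. Hence $U$ is entire and has no zero, and one estimate on a circle shows that $\log U$ is linear.

The case $(a,b)=(0,0)$ of \eqref{eq:corner} is the identification equation of \cite{GR16,GLL20a,GLL20b}. The use of analytic continuation, and the way the noise is recovered at the end, are also taken from \cite{GLL20a,GLL20b}. The estimate on a circle is a classical device of function theory, see for instance \cite{RT68}. What we add is to let $(a,b)$ move, and to work on lines through the origin rather than coordinate by coordinate.

A second question is what the same assumptions imply for estimation. Theorems~6 and~7 of \cite{GLL20b} state a logarithmic rate for the density of the signal. These two statements cannot be reproved as they stand: we show that consistency holds, but give an example in which no estimator achieves the stated rate. The authors of \cite{GLL20b} have posted an erratum \cite{GLL25}. We have not had access to its contents, and we claim no priority for the observation that the rates need amending.

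Section~\ref{sec:ident} states the identifiability theorem and compares the two proofs. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the complements on estimation, and Section~\ref{sec:further} mentions a remaining question. The proofs are in the appendices. That of the identifiability theorem is Appendix~\ref{app:ident}, which does not depend on the complements.

\section{Identifiability results}
\label{sec:ident}

\subsection{General theorem}

We work under the following standing assumption.
\begin{itemize}
\item[\textbf{H1}] In \eqref{eq:model}, the three random vectors $\mathbf{X}$, $\varepsilon^{(1)}$ and $\varepsilon^{(2)}$ are independent.
\end{itemize}
If the signal has law $R$ and the noise has law $Q=Q^{(1)}\otimes Q^{(2)}$, the observation has law $\po_{R,Q}=R*Q$. We write $\Phi_\mu$ for the characteristic function of a law $\mu$, and we measure the tails of $R$ by the nondecreasing function
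\[
\Lambda_R(r)=\sup_{\lambda\in\R^d,\ \|\lambda\|\leq r}\ \log\int \exp(\lambda^\top s)\,R(\rmd s)\,.
\]
When $\Lambda_R$ is finite, $\Phi_R(z)=\int \exp(iz^\top s)R(\rmd s)$ is an entire function of $z=(x,y)\in\C^{d_1}\times\C^{d_2}$, and
\begin{equation}
\label{eq:growth}
\log|\Phi_R(z)|\leq\Lambda_R(\|z\|)\,.
\end{equation}
The class $\mathcal{M}^d_\rho$ of \cite{GLL20b} is defined by a bound $\Lambda_R(r)\leq\log A+Br^\rho$ for some $A,B>0$. Their dependence condition reads as follows.
\begin{itemize}
\item[\textbf{H2}] None of the functions $\Phi_R(x,\cdot)$, $x\in\C^{d_1}$, and $\Phi_R(\cdot,y)$, $y\in\C^{d_2}$, vanishes identically.
\end{itemize}

\begin{theo}
\label{th:ident}
Let $R$ and $\tR$ be laws on $\R^d$ such that $\Lambda_R(r)$ and $\Lambda_{\tR}(r)$ are $o(r^2)$ as $r\to\infty$. This holds in particular if both belong to $\mathcal{M}^d_\rho$ for some $\rho<2$. Suppose that both satisfy H2, and let $Q=Q^{(1)}\otimes Q^{(2)}$ and $\tQ=\tQ^{(1)}\otimes\tQ^{(2)}$ be arbitrary.

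If $\po_{R,Q}=\po_{\tR,\tQ}$, then the two models agree up to translation: there is $m\in\R^d$ such that, for $\mathbf{X}\sim R$ and $\bm{\varepsilon}\sim Q$, one has $\mathbf{X}-m\sim\tR$ and $\bm{\varepsilon}+m\sim\tQ$.
\end{theo}

The case of $\mathcal{M}^d_\rho$ with $\rho<2$ is \cite[Theorem~1]{GLL20b}. Theorem~\ref{th:ident} is proved in Appendix~\ref{app:ident}.

\paragraph{Comments on the assumptions.} The condition $o(r^2)$ cannot be replaced by $O(r^2)$. A standard Gaussian signal with zero noise gives the same observations as the zero signal with standard Gaussian noise. Both signals satisfy H2, since their characteristic functions have no complex zero.

Assumption H2 is used in the following equivalent form: for each $(x,y)\in\C^d$ there is $(a,b)\in\C^d$ such that $\Phi_R$ is nonzero at $(x,b)$, $(a,y)$ and $(a,b)$.

\subsection{Comparison with the earlier proof}

The argument removes three parts of the proof in \cite{GLL20b}.
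\begin{enumerate}
\item[(i)] \textbf{Zeros.} Formula \eqref{eq:corner} extends the quotient of the joint characteristic functions directly. There are no zero sets or multiplicities to compare, and the two marginals need not be identified first and recombined afterwards.
\item[(ii)] \textbf{Factorization.} Hadamard's theorem, whose usual proof involves Jensen's formula, canonical products and lower bounds for them, is replaced by the single inequality \eqref{eq:coef}. This inequality uses only the first of these tools.
\item[(iii)] \textbf{Degree.} On a line through the origin, all the terms of degree at least $2$ in $\log U$ disappear together, and the linear term is given by the difference of the means. No induction on the coordinates is needed, and no separate argument for mixed monomials or for the reality of the translation.
\end{enumerate}

\section{Upper bounds}
\label{sec:upper}

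We now observe an i.i.d.\ sample $\mathbf{Y}_1,\dots,\mathbf{Y}_n$ and estimate the density $f_R$ of the signal. The norm of $L^2(\R^d)$ is denoted by $\|\cdot\|_2$.

\subsection{Estimation procedure}

The parameter sets are those of \cite{GLL20b}. Fix $\kappa\in(1/2,1]$, $0<\nu\leq\nuest$ and positive constants $S,\beta,c_\beta,c_\nu,c_Q$.
\begin{itemize}
\item $\Psi(\kappa,S,\beta,c_\beta)$ is the set of the functions $\Phi_R$, with $\Lambda_R$ finite, such that for all $k\geq1$ and all multi-indices $j$ with $j_1+\dots+j_d=k$,
\[
\frac{|\partial^j\Phi_R(0)|}{j_1!\cdots j_d!}\leq S^kk^{-\kappa k}\,,\qquad\text{and}\qquad\int_{\R^d}|\Phi_R(t)|^2(1+\|t\|^2)^\beta\,\rmd t\leq c_\beta\,.
\]
\item $\Qbf(\nu,c_\nu,c_Q)$ is the set of laws $Q^{(1)}\otimes Q^{(2)}$ with second moment at most $c_Q$ and with $|\Phi_{Q^{(l)}}|\geq c_\nu$ on $[-\nu,\nu]^{d_l}$ for $l=1,2$.
\item $\Hcal$ is any set of entire functions satisfying H2 which is closed in $L^2([-\nuest,\nuest]^d)$. We call such a set \emph{admissible}.
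\end{itemize}
To remove the translation, let $\Rcal$ be the set of \emph{centered} laws $R$ with $\Phi_R\in\Psi(\kappa,S,\beta,c_\beta)\cap\Hcal$, assumed nonempty. Put
\[
D(\phi,\psi)(x,y)=\phi(x,y)\psi(x,0)\psi(0,y)-\psi(x,y)\phi(x,0)\phi(0,y)\,,
\]
and let $\phi_n$ be the empirical characteristic function of the sample. Let $\widehat R_n$ be a measurable minimizer over $\Rcal$, up to $1/n$, of
\[
R\longmapsto\|D(\Phi_R,\phi_n)\|_{L^2([-\nuest,\nuest]^d)}\,,
\]
and let $\widehat f_n$ be its density. The square of this criterion is the contrast of \cite{GLL20b}. As in \cite{GLL20a}, we minimize it over probability laws, so that no truncation is needed.

\subsection{Uniform consistency}

\begin{theo}
\label{th:cons}
For every admissible $\Hcal$,
\[
\lim_{n\to\infty}\ \sup_{R\in\Rcal,\ Q\in\Qbf(\nu,c_\nu,c_Q)}\E_{R,Q}\|\widehat f_n-f_R\|_2^2=0\,.
\]
\end{theo}

The proof, in Appendix~\ref{app:cons}, is a compactness argument of the kind used in \cite{GLL20a} for the weak topology.

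\section{Lower bounds}
\label{sec:lower}

No rate can be added to Theorem~\ref{th:cons} without further assumptions on $\Hcal$.

\begin{theo}
\label{th:lower}
Let $\beta>0$. There are $S_0,c_\beta,c>0$ with the following property. For every sequence $(\sigma_n)$ in $(0,1]$ tending to $0$, there is an admissible set $\Hcal$ such that, for all $\kappa\in(1/2,1]$, $S\geq S_0$, $\nu\in(0,\nuest]$, $c_\nu\in(0,1)$, $c_Q>0$ and all large $n$,
\[
\inf_{\widehat f}\ \sup_{R\in\Rcal,\ Q\in\Qbf(\nu,c_\nu,c_Q)}\E_{R,Q}\|\widehat f-f_R\|_2^2\geq c\,\sigma_n^4\,,
\]
where $\widehat f$ ranges over the estimators based on $n$ observations.
\end{theo}

The proof is in Appendix~\ref{app:lower}. Its idea is that the dependence required by H2 may come from an event so rare that the sample is likely to miss it.

Theorems~6 and~7 of \cite{GLL20b} assert a risk of order $(\log\log n/\log n)^{2\kappa\beta}$ for every admissible $\Hcal$, provided that $\nu\geq(d+4/3)e/S$. Theorem~\ref{th:lower} contradicts this when $S$ is large and $\sigma_n=1/\log\log(n+16)$. It does not exclude such a rate for particular sets $\Hcal$.

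\section{Conclusion and future works}
\label{sec:further}

In the proof of Theorem~\ref{th:ident}, each assumption has one role. Independence of the noise blocks gives the rectangle identity, H2 makes the quotient entire and free of zeros, and the tail condition makes its logarithm linear. Theorem~\ref{th:lower} shows that rates require a quantitative form of H2. Formula \eqref{eq:corner} suggests a lower bound on $|\Phi_R|$ at the three auxiliary corners. We leave open the minimax rate under such a condition.

\appendix

\section{Proof of Theorem~\ref{th:ident}}
\label{app:ident}

We use the following textbook facts.
\begin{itemize}
\item[(a)] \emph{Identity theorem.} An entire function on $\C^p$ which is not identically zero is nonzero on a dense open subset of $\C^p$, and on a dense open subset of $\R^p$.
\item[(b)] Let $g$ be entire on $\C$ with $g(0)=1$. If $g$ has no zero, then $g=e^h$ with $h$ entire and $h(0)=0$ \cite[Chapter~3, Theorem~6.2]{SS03}.
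\item[(c)] \emph{Jensen's inequality.} Let $g$ be entire on $\C$ with $g(0)=1$. If $g$ has no zero on the circle $|w|=r$, then the mean of $\log|g|$ on this circle is nonnegative \cite[Chapter~5, Theorem~1.1]{SS03}.
\end{itemize}
Write $F=\Phi_R$, $G=\Phi_{\tR}$, and $U=F/G$ wherever $G\neq0$.

\paragraph{Step 1. The rectangle identity.} By assumption, $F\Phi_Q=G\Phi_{\tQ}$ on $\R^d$. Near the origin of $\R^d$ none of these four functions vanishes, and $U(x,y)=\Phi_{\tQ}(x,y)/\Phi_Q(x,y)$ is a function of $x$ times a function of $y$. Hence $U(x,y)U(a,b)=U(x,b)U(a,y)$ for small real $x,y,a,b$, that is,
\begin{equation}
\label{eq:rect}
F(x,y)\,F(a,b)\,G(x,b)\,G(a,y)=G(x,y)\,G(a,b)\,F(x,b)\,F(a,y)\,.
\end{equation}
By (a), this holds for all complex $x,y,a,b$.

\paragraph{Step 2. The quotient is entire and has no zero.} Fix $(x_0,y_0)\in\C^d$. The values of $F$ and $G$ at $(x_0,b)$, $(a,y_0)$ and $(a,b)$ are six entire functions of $(a,b)$. None is identically zero, by H2, so (a) provides a point $(a,b)$ at which all six are nonzero. For $(x,y)$ near $(x_0,y_0)$, equation \eqref{eq:rect} then reads
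\[
F(x,y)=\frac{U(x,b)\,U(a,y)}{U(a,b)}\;G(x,y)\,,
\]
and the fraction is holomorphic and nonzero. These local extensions of $U$ agree on overlaps, since $\{G\neq0\}$ is dense. Thus $F=UG$ with $U$ entire and nowhere zero.

\paragraph{Step 3. Its logarithm is linear.} Fix $t\in\R^d$. By (b),
\begin{equation}
\label{eq:line}
F(wt)=e^{h(w)}G(wt)\,,\qquad h(w)=\sum_{k\geq1}c_kw^k\,,\qquad w\in\C\,.
\end{equation}
Take $r>0$ such that $G(wt)\neq0$ for $|w|=r$, which excludes only countably many radii, and let $K(r)=\max\{\Lambda_R(r\|t\|),\Lambda_{\tR}(r\|t\|)\}$. On this circle,
\[
\operatorname{Re}h(w)=\big(K(r)-\log|G(wt)|\big)-\big(K(r)-\log|F(wt)|\big)\,.
\]
Each bracket is nonnegative by \eqref{eq:growth} and has mean at most $K(r)$ by (c). So $|\operatorname{Re}h|$ has mean at most $2K(r)$, and for $k\geq1$,
\begin{equation}
\label{eq:coef}
|c_k|\,r^k=\left|\frac1\pi\int_0^{2\pi}e^{-ik\theta}\operatorname{Re}h(re^{i\theta})\,\rmd\theta\right|\leq4K(r)=o(r^2)\,.
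\end{equation}
Letting $r\to\infty$ gives $c_k=0$ for $k\geq2$. Differentiating \eqref{eq:line} at $w=0$ gives $c_1=it^\top m$, where $m\in\R^d$ is the mean of $R$ minus that of $\tR$. At $w=1$ we obtain $F(t)=e^{it^\top m}G(t)$. Since $t$ is arbitrary, $\mathbf{X}-m\sim\tR$.

\paragraph{Step 4. The noise.} The equality $F\Phi_Q=G\Phi_{\tQ}$ now gives $\Phi_{\tQ}(t)=e^{it^\top m}\Phi_Q(t)$ whenever $G(t)\neq0$. By (a) and continuity this holds on all of $\R^d$, so that $\bm{\varepsilon}+m\sim\tQ$. \qed

\section{Proof of Theorem~\ref{th:cons}}
\label{app:cons}

\paragraph{Compactness.} There are at most $d^k$ multi-indices with sum $k$, and $s^kk^{-\kappa k}\leq\exp(s^{1/\kappa})$ for $s\geq0$. Hence every $R\in\Rcal$ satisfies
\[
|\Phi_R(z)|\leq1+\sum_{k\geq1}2^{-k}(2dS\|z\|)^kk^{-\kappa k}\leq1+\exp\big((2dS\|z\|)^{1/\kappa}\big)\,,
\]
and in particular $\Lambda_R(r)=o(r^2)$. By Montel's theorem, any sequence in $\Rcal$ has a subsequence along which $\Phi_R$ converges locally uniformly on $\C^d$. The limit is a characteristic function by L\'evy's theorem. The centering and the bounds on derivatives pass to the limit, and so do the Laplace and Sobolev bounds, by Fatou's lemma. As $\Hcal$ is closed, the limit law is in $\Rcal$. Since $\int_{\|t\|>T}|\Phi_R(t)|^2\rmd t\leq c_\beta T^{-2\beta}$, the densities converge in $L^2(\R^d)$ too.

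Thus $\Rcal$ is compact for the distance $\|f_R-f_{R'}\|_2$, and convergence in $\Rcal$ implies locally uniform convergence of the characteristic functions. In particular, a measurable $\widehat R_n$ is obtained by taking the first suitable term of a fixed dense sequence.

\paragraph{Separation.} Let $\Delta(R,R')$ be the norm of $D(\Phi_R,\Phi_{R'})$ in $L^2([-\nu,\nu]^d)$, a continuous function on $\Rcal^2$. If $\Delta(R,R')=0$, then near the origin $\Phi_R/\Phi_{R'}$ is a function of $x$ times a function of $y$. Steps 1--3 of Appendix~\ref{app:ident} apply, and $R=R'$ because both laws are centered. By compactness, for each $\eta>0$ there is $\gamma>0$ such that $\|f_R-f_{R'}\|_2^2\geq\eta$ implies $\Delta(R,R')\geq\gamma$.

\paragraph{Deviations.} Let $(R,Q)$ be the true parameter, $\phi=\Phi_R\Phi_Q$ and $\zeta_n=|\phi_n-\phi|$. Characteristic functions are bounded by $1$ on $\R^d$, so that for all $R'\in\Rcal$,
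\[
|D(\Phi_{R'},\phi_n)-D(\Phi_{R'},\phi)|(x,y)\leq\zeta_n(x,y)+\zeta_n(x,0)+\zeta_n(0,y)\,.
\]
Let $Z_n$ be the norm of the right-hand side in $L^2([-\nuest,\nuest]^d)$. Since $\E\zeta_n^2\leq1/n$ pointwise, $\E Z_n\leq3(2\nuest)^{d/2}n^{-1/2}$. Moreover $D(\Phi_{R'},\phi)=\Phi_Q\,D(\Phi_{R'},\Phi_R)$, which vanishes for $R'=R$. The definition of $\widehat R_n$ therefore yields $c_\nu^2\,\Delta(\widehat R_n,R)\leq2Z_n+1/n$. By Markov's inequality,
\[
\E_{R,Q}\|\widehat f_n-f_R\|_2^2\leq\eta+\operatorname{diam}(\Rcal)^2\ \frac{6(2\nuest)^{d/2}n^{-1/2}+n^{-1}}{c_\nu^2\,\gamma}\,.
\]
Let $n\to\infty$ and then $\eta\to0$. \qed

\section{Proof of Theorem~\ref{th:lower}}
\label{app:lower}

\paragraph{The signals.} We start from an independent component model, as in \cite{GLL20b}. Let $W$ have $d$ independent coordinates with a common even $C^\infty$ density supported in $[-1,1]$, with characteristic function $\psi$. The matrix $\Gamma=I_d+\mathbf{1}\mathbf{1}^\top$ is symmetric and invertible, and its entries are positive. The law $R_0$ of $\Gamma W$ is centered and has a smooth compactly supported density, and
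\[
\Phi_{R_0}(z)=\prod_{l=1}^d\psi\big((\Gamma z)_l\big)\,.
\]
When one block of $z$ is fixed, each $(\Gamma z)_l$ still ranges over $\C$. No factor then vanishes identically, so $R_0$ satisfies H2.

Let $Q_n$ and $Q_n'$ be uniform on $\{\pm\sigma_ne_1\}$ and $\{\pm\sigma_ne_d\}$ respectively, where $e_1$ and $e_d$ are the first and last basis vectors. With $p_n=1/(2n)$, define the centered law $R_n=R_0*\big((1-p_n)Q_n+p_nQ_n'\big)$, so that
\[
\Phi_{R_n}(z)=\Phi_{R_0}(z)\,\big[(1-p_n)\cos(\sigma_nz_1)+p_n\cos(\sigma_nz_d)\big]\,.
\]
The bracket remains nonconstant when either block is fixed, so $R_n$ satisfies H2. As $\Phi_{R_n}\to\Phi_{R_0}$ locally uniformly, the set $\Hcal=\{\Phi_{R_n}:n\geq0\}$ is admissible.

All these laws are supported in $[-L,L]^d$ with $L=d+2$. For a multi-index $j$ with sum $k\geq1$,
\[
\frac{|\partial^j\Phi_{R_n}(0)|}{j_1!\cdots j_d!}\leq\frac{(dL)^k}{k!}\leq(edL)^kk^{-k}\,.
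\]
Also $|\Phi_{R_n}|\leq|\Phi_{R_0}|$ on $\R^d$. Hence every $R_n$ belongs to $\Rcal$ if we take $S_0=edL$ and $c_\beta=\int|\Phi_{R_0}(t)|^2(1+\|t\|^2)^\beta\rmd t$. The noise laws $\delta_0$ and $Q_n$ are product measures, and both belong to $\Qbf(\nu,c_\nu,c_Q)$ for large $n$.

\paragraph{Two-point bound.} We apply Le Cam's two-point method to $(R_n,\delta_0)$ and $(R_0,Q_n)$. As measures, $\po_{R_n,\delta_0}\geq(1-p_n)\po_{R_0,Q_n}$, and $(1-p_n)^n\geq1/2$. For any estimator $\widehat f$, the sum of the two risks is therefore at least
\[
\frac12\,\E_{R_0,Q_n}\Big[\|\widehat f-f_{R_n}\|_2^2+\|\widehat f-f_{R_0}\|_2^2\Big]\geq\frac14\,\|f_{R_n}-f_{R_0}\|_2^2\,.
\]
For $t\in\R^d$ with $|t_1|\leq1$,
\[
|\Phi_{R_0}(t)-\Phi_{R_n}(t)|\geq\frac12\big(1-\cos(\sigma_nt_1)\big)|\Phi_{R_0}(t)|\geq\frac{\sigma_n^2t_1^2}{8}\,|\Phi_{R_0}(t)|\,.
\]
By Plancherel's theorem, the larger of the two risks is at least $c\,\sigma_n^4$, where
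\[
c=\frac1{512\,(2\pi)^d}\int_{|t_1|\leq1}t_1^4\,|\Phi_{R_0}(t)|^2\,\rmd t>0\,.
\]
This proves the theorem. \qed

\end{document}
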